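\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\Dom}{\operatorname{Dom}}
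\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Sharp asymptotics for the Landau-Dirac operator]
{Sharp eigenvalue asymptotics for the perturbed Landau-Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues that a compactly supported matrix potential, possibly of
variable sign, creates near the levels of the planar Dirac operator with constant
magnetic field. Bruneau and Miranda found three terms in the asymptotics of their
counting function. We determine this function up to a bounded remainder. We then
give an asymptotic equivalent of the individual eigenvalues, in the absence of a
finite dimensional obstruction which we show to be non-generic. For a Lipschitz
domain the equivalent is explicit. Besides the logarithmic capacity, it involves
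the variance of the equilibrium measure and the geometric mean of one entry of the
potential on the boundary.
\end{abstract}

\maketitle

\section{The Landau-Dirac operator and its eigenvalue clusters}

Fix a magnetic field $b>0$ and a mass $m\ge0$, and put $\beta:=b/2$. We identify
$\R^2$ with $\C$ through $z=x_1+ix_2$ and write
$\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$. In the symmetric gauge, the
\emph{Landau-Dirac operator} is the self-adjoint operator in $L^2(\R^2)^2$ given by
$$
D_0=\begin{pmatrix} m&a^*\\ a&-m\end{pmatrix},\qquad
a=-i(2\bar\partial+\beta z),\quad a^*=-i(2\partial-\beta\bar z).
$$
Its spectrum is the set of \emph{Landau-Dirac levels}, $\mu_q=\sqrt{2bq+m^2}$ for
$q\ge0$ and $\mu_q=-\sqrt{2b|q|+m^2}$ for $q<0$. Throughout the paper $q\in\Z$ is
fixed, $n:=|q|$, and $\cP_q$ is the eigenprojection of $D_0$ at $\mu_q$.

The eigenspaces are parametrized by the Fock space $\cF$ of entire functions with
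$\|f\|_\cF^2=\int|f|^2e^{-\beta|z|^2}dx<\infty$. Indeed, the operator
\begin{equation}\label{Uj}
U_jf:=(-i)^j(\beta^jj!)^{-1/2}e^{-\beta|z|^2/2}(\partial-\beta\bar z)^jf
\end{equation}
maps $\cF$ unitarily onto $\Ker(a^*a-2bj)$, with $aU_j=\sqrt{2bj}\,U_{j-1}$ and
$a^*U_{j-1}=\sqrt{2bj}\,U_j$ (see \cite{FP}). Set $U_{-1}:=0$, $\theta_0:=1$, and
$\theta_q:=\frac12(1+m/\mu_q)\in(0,1)$ for $q\ne0$. Then
\begin{equation}\label{Uq}
\cU_qf:=\big(\sqrt{\theta_q}\,U_nf,\ \operatorname{sgn}(q)\sqrt{1-\theta_q}\,U_{n-1}f\big)
\end{equation}
maps $\cF$ unitarily onto $\Ran\cP_q$.

We perturb $D_0$ by a bounded, compactly supported Hermitian potential:
$$
D_\cV:=D_0+\cV,\qquad \cV=\begin{pmatrix}V_1&\overline W\\ W&V_2\end{pmatrix}.
$$
Since $\Dom D_0\subset H^1_{\rm loc}$, the perturbation is relatively compact and
the essential spectrum does not change. Choose $\alpha_+\in(\mu_q,\mu_{q+1})$ and
$\alpha_-\in(\mu_{q-1},\mu_q)$. With $E_{D_\cV}$ the spectral measure, we consider
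for small $\lambda>0$
$$
\cN^q_+(\lambda):=\Tr E_{D_\cV}(\mu_q+\lambda,\alpha_+),\qquad
\cN^q_-(\lambda):=\Tr E_{D_\cV}(\alpha_-,\mu_q-\lambda).
$$
We denote by $\lambda_0\ge\lambda_1\ge\dots$ the eigenvalues of $D_\cV$ in
$(\mu_q,\alpha_+)$, repeated according to multiplicity.

For scalar potentials of fixed sign, the leading term of such counting functions is
due to Raikov and Warzel \cite{RW} for the Schr\"odinger operator, and to Melgaard
and Rozenblum \cite{MR}, who also treat the Dirac operator. Filonov and Pushnitski
\cite{FP}, using a method of Parfenov \cite{Pa}, brought in orthogonal polynomials
and the logarithmic capacity. Pushnitski and Rozenblum \cite{PR} allowed the sign to
vary. Matrix perturbations of $D_0$ were studied by Bruneau and Miranda \cite{BM}.
Suppose for instance that $\cV$ vanishes outside a bounded Lipschitz domain $\Omega$
and that $V_1\ge c>0$ in $\Omega$. Their main theorem gives $\cN^q_-(\lambda)=O(1)$
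and
\begin{equation}\label{three}
\cN^q_+(\lambda)=\frac{|\ln\lambda|}{\ln_2(\lambda)}
\Big(1+\frac{\ln_3(\lambda)+1+\ln\rho+o(1)}{\ln_2(\lambda)}\Big),
\qquad \rho:=\frac b2\capa(\overline\Omega)^2,
\end{equation}
where $\ln_2(\lambda)=\ln|\ln\lambda|$ and $\ln_3(\lambda)=\ln\ln_2(\lambda)$. In
terms of eigenvalues, this says that
\begin{equation}\label{root}
\lambda_k-\mu_q=\frac{\rho^k}{k!}\,e^{o(k)} .
\end{equation}
Recently Benhellal, Bruneau and Miranda \cite{BBM} showed that the capacity also
governs the clusters produced by shell interactions, and proved the conjecture of
\cite{BM} on the infinite mass boundary condition. We do not consider singular
perturbations here. To our knowledge, for potentials without rotational symmetry
the precision of \eqref{three} and \eqref{root} has not been improved, even for the
Schr\"odinger operator.

Our purpose is to resolve these error terms. Theorem \ref{thm1} replaces the
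remainder $o(|\ln\lambda|/\ln_2(\lambda)^2)$ of \eqref{three} by $O(1)$. Theorems
\ref{thm2} and \ref{thm3} identify the factor $e^{o(k)}$ of \eqref{root}. In the
situation above, if $V_1$ is continuous on $\overline\Omega$ and a certain defect
vanishes, they give an integer $\kappa$ such that
$$
\lambda_{k+\kappa}-\mu_q\sim\frac{\theta_q}{n!}\,
\exp\Big(\int\big(\ln V_1-\tfrac b2|z-z_\Omega|^2\big)d\omega\Big)\,
\frac{k^{2n}\rho^{\,k+1-n}}{(k+1)!}.
$$
Here $\omega$ is the equilibrium measure of $\overline\Omega$ and $z_\Omega$ is its
barycentre. The defect vanishes generically. For small non-negative diagonal
potentials it always vanishes, and $\kappa=0$ (Proposition \ref{defect}).

The proof has three parts. First, the two-sided comparison with Toeplitz operators
used in \cite{PR,BM} loses a bounded number of eigenvalues, hence a power of $k$. We
replace it by an exact Schur complement. Second, we find the singular values of a
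general embedding of $\cF$ with relative error $O(1/k)$ (Proposition \ref{embed}).
For this we start from the trial spaces of \cite{Pa,FP}, and add a $k$-dependent
magnetic translation and a Gaussian correction. (For widths in the uniform norm,
\cite{Pa} already contains weak asymptotics under extra conditions, and one example
of strong asymptotics.) Third, we prove a Szeg\H{o} type formula for weighted Bergman
polynomials which is valid on Lipschitz domains (Proposition \ref{szego}).

\section{Results}

We write $A\asymp B$ if $A/B$ lies between two positive constants, and $A_k\sim B_k$
if $A_k/B_k\to1$. The letters $c,C$ denote positive constants which may change from
line to line.

\subsection{Capacity and extremal polynomials}
We refer to \cite{Ra} for potential theory. Let $\cK$ be a compact set of positive
logarithmic capacity, and $\rho=\beta\capa(\cK)^2$. For $0<\lambda<1$ we define
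$\Theta(\lambda;\cK)$ as the unique solution $\Theta>e\rho$ of
\begin{equation}\label{Theta}
\Theta\,\ln\frac{\Theta}{e\rho}=|\ln\lambda| .
\end{equation}
By iteration it can be expanded to any order. With $\ell:=\ln_3(\lambda)+1+\ln\rho$,
\begin{equation}\label{expand}
\Theta(\lambda;\cK)=\frac{|\ln\lambda|}{\ln_2(\lambda)}
\Big(1+\frac{\ell}{\ln_2(\lambda)}+\frac{\ell^2-\ell}{\ln_2(\lambda)^2}
+O\Big(\frac{\ell^3}{\ln_2(\lambda)^3}\Big)\Big).
\end{equation}

A \emph{weight} is a bounded, measurable, compactly supported function $v\ge0$ which
is not almost everywhere zero. We put $\|f\|_v^2:=\int|f|^2v\,dx$ and
\begin{equation}\label{Mkn}
M_{k,n}(v):=\min\Big\{\sum_{j=0}^n\|p^{(j)}\|_v^2\ :\ p \text{ monic of degree }k\Big\},
\qquad M_k(v):=M_{k,0}(v).
\end{equation}
Our model sequence and its counting function are
$$
\nu_k(v):=\frac{\beta^{k+1}}{\pi\,k!}M_k(v),\qquad
\gn(\lambda;v):=\#\{k\ge0:\ \nu_k(v)>\lambda\}.
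$$

\subsection{Admissible weights}
We say that a statement holds \emph{for most $f$} if it holds on a subspace of finite
codimension of the space of entire functions (or of $\cF$, according to the context).

\begin{defi}
A weight $w$ is \emph{admissible} if, for every $\epsilon>0$, we have
$\|f\|_w\le\epsilon\|f'\|_w$ for most $f$. A compact set $K$, possibly empty, is
\emph{shielded} by $w$ if it has an open neighbourhood $K'$ such that
$\sup_{K'}|f|\le C\|f\|_w$ for all entire $f$.
\end{defi}

These notions contain those of \cite{BM}. If the embedding
$H^1(\Omega;w)\subset L^2(\Omega;w)$ is compact, as assumed there, then
$\|f\|^2\le\epsilon(\|f\|^2+\|\nabla f\|^2)$ in $L^2(\Omega;w)$ on a subspace of
finite codimension, so $\chi_\Omega w$ is admissible. If $K$ lies inside a Jordan
curve near which $w$ is continuous and positive (the encirclement condition of
\cite{BM}), then $K$ is shielded, by the mean value property and the maximum
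principle.

An open set $\Omega$ is \emph{Lipschitz} if it is bounded and, near each boundary
point, is the region above a Lipschitz graph. We then write
$d:=\operatorname{dist}(\cdot,\partial\Omega)$. The weights $\chi_\Omega d^\gamma$,
$\gamma\ge0$, are admissible (Lemma \ref{lip}).

\subsection{Main results}
Our first theorem uses the following hypothesis.

\smallskip\noindent\textbf{(A)}
\emph{There are an admissible weight $w=w_1+w_2$, where $w_2\ge0$ and $w_1$ is an
admissible weight or zero, and a compact set $K$ shielded by $w$, such that
$$
V_1\ge w_1-C\chi_K,\qquad V_2\ge w_2-C(w_1+\chi_K),\qquad |W|\le C(w_1+\chi_K).
$$
If $q=0$, we require $w_2=0$ and drop the condition on $V_2$.}

\smallskip
The hypotheses of \cite[Theorem 2.1]{BM} give (A) with $w_2=0$ and $K=\emptyset$. For
$q\neq0$, those of \cite[Theorem 2.5]{BM} also give (A).

\begin{theorem}\label{thm1}
Assume {\rm(A)}. Let $\tilde w$ be an admissible weight with
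$|V_1|+|V_2|+|W|\le C\tilde w$, where $V_2$ may be omitted if $q=0$. Then, as
$\lambda\searrow0$,
\begin{equation}\label{eqthm1}
\gn(\lambda;w)+O(1)\le\cN^q_+(\lambda)\le\gn(\lambda;\tilde w)+O(1),
\qquad \cN^q_-(\lambda)=O(1).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] $\gn(\lambda;\tilde w)\le\Theta(\lambda;\operatorname{ess\,supp}\tilde w)+O(1)$.
\item[(b)] If $w\ge c\chi_\Omega d^\gamma$ for a Lipschitz open set $\Omega$ and some
$\gamma\ge0$, then $\gn(\lambda;w)\ge\Theta(\lambda;\overline\Omega)+O(1)$. If in
addition $\cV$ vanishes outside $\overline\Omega$, then
\begin{equation}\label{bounded}
\cN^q_+(\lambda)=\Theta(\lambda;\overline\Omega)+O(1).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The remainder in \eqref{bounded} is optimal, because $\cN_+^q$ is integer valued and
$\Theta$ is continuous. The set $\Omega$ need not be connected, and the Lorentz
potentials $M\chi_\Omega\operatorname{diag}(1,-1)$, $M>0$, are covered. The upper
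bound of \cite[Theorem 2.1]{BM} follows from (a) and \eqref{expand}. Its lower bound
follows from \eqref{eqthm1} and the lower bound for $\liminf M_k(w)^{1/k}$ recalled in
\cite[Section 1]{FP}. When $\tilde w=w$ is allowed, \eqref{eqthm1} determines
$\cN^q_+$ up to $O(1)$ however fast $w$ vanishes at the boundary.
\end{remark}

To describe individual eigenvalues we must know $V_1$ itself near the edge of the
support.

\smallskip\noindent\textbf{(B)}
\emph{There are a bounded open set $\Omega$, an admissible weight $w$ vanishing
outside $\Omega$ with $1/w$ locally bounded in $\Omega$, and a compact set $K$
shielded by $w$, such that}
$$
|V_1-w|\le C\chi_K,\qquad |V_2|+|W|\le C(w+\chi_K).
$$

Let $\cH$ be the completion of the polynomials for the norm
\begin{equation}\label{star}
\|f\|_*^2:=\frac{\theta_q}{\beta^nn!}\sum_{j=0}^n\int|f^{(j)}|^2\,w\,e^{-\beta|z|^2}dx .
\end{equation}
Its elements are holomorphic functions on $\Omega\cup K'$, determined by their values
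on $\Omega$. Formula \eqref{Uq} defines a bounded map
$\cU_q:\cH\to L^2((w+\chi_K)dx)^2$, so $\cV\,\cU_qf\in L^2(\R^2)^2$ for $f\in\cH$. We
call \emph{defect} of $\cV$ at $\mu_q$ the dimension $r$ of the space of pairs
$(f,\psi)\in\cH\times\Dom D_0$ such that
\begin{equation}\label{res}
\cP_q\psi=0,\qquad (D_0-\mu_q)\psi+\cV(\cU_qf+\psi)=0 .
\end{equation}
The solutions with $f\in\cF$ correspond to the eigenfunctions of $D_\cV$ at $\mu_q$.

\begin{theorem}\label{thm2}
Assume {\rm(B)}. Let $\xi_k$ be the barycentre of the zeros of the polynomial which
realizes $M_{k,n}(w)$, and set
$$
\Lambda_k:=\frac{\theta_q}{n!}\,\frac{\beta^{k+1-n}}{\pi\,k!}\,
M_{k,n}\big(w\,e^{-\beta|z-\xi_k|^2}\big).
$$
Then the defect $r$ is finite, and there is $\kappa\in\Z$ such that
\begin{equation}\label{eqthm2}
(1+o(1))\Lambda_{k+r}\le\lambda_{k+\kappa}-\mu_q\le(1+o(1))\Lambda_k,\qquad k\to\infty.
\end{equation}
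In particular, if $r=0$, then $\lambda_{k+\kappa}-\mu_q\sim\Lambda_k$ and all but
finitely many $\lambda_k$ are simple.
\end{theorem}

The case $r=0$ is the typical one.

\begin{proposition}\label{defect}
Assume {\rm(B)}.
\begin{itemize}
\item[(i)] If $\cV$ is diagonal, $\cV\ge0$ and $\|\cV\|<\mu_q-\mu_{q-1}$, then $r=0$.
If also $\|\cV\|<\alpha_+-\mu_q$, then $\kappa=0$.
\item[(ii)] Let $\cA$ be a diagonal potential with $\pm\cV\le C\cA$ and
$\cA\le C(w+\chi_K)$. Then the set of $t\ge0$ for which $\cV+t\cA$ has a non-zero
defect has no accumulation point.
\end{itemize}
\end{proposition}

One can always take $\cA=(w+\chi_K)I_2$ in (ii). If $\cV\ge0$ is diagonal, applying
(ii) to $\epsilon\cV$ with $\cA=\cV$ shows that $t\cV$ has zero defect for all
coupling constants $t$ outside a discrete subset of $(0,\infty)$. When $r>0$ we
obtain nothing more precise than \eqref{eqthm2}.

Finally we compute $\Lambda_k$. Let $\Omega$ be a Lipschitz domain bounded by a Jordan
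curve, and $\omega$ the equilibrium measure of $\overline\Omega$. Put
$c_\Omega:=\capa(\overline\Omega)$, $\rho:=\beta c_\Omega^2$ and
$z_\Omega:=\int z\,d\omega$. We consider an exponent $\gamma$ and a measurable function
$h\asymp1$, defined in $\Omega$ near $\partial\Omega$, satisfying one of the following
conditions.

\smallskip\noindent\textbf{(C1)}
\emph{$\gamma=0$, and $h$ has non-tangential limits almost everywhere on $\partial\Omega$.}

\noindent\textbf{(C2)}
\emph{$\gamma>0$, $\partial\Omega$ is $C^{1,s}$ for some $s\in(0,1)$, and $h$ is
continuous up to $\partial\Omega$.}

\begin{theorem}\label{thm3}
Suppose that $\cV$ vanishes outside $\overline\Omega$, and that in $\Omega$, near
$\partial\Omega$,
$$
V_1=h\,d^\gamma,\qquad |V_2|+|W|\le Cd^\gamma,
$$
with {\rm(C1)} or {\rm(C2)}. Then {\rm(B)} holds, and in Theorem \ref{thm2}
\begin{equation}\label{eqthm3}
\Lambda_k\sim\frac{\theta_q\,\Gamma(\gamma+1)}{n!}\Big(\frac{c_\Omega}2\Big)^{\gamma}
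\exp\Big(\int_{\partial\Omega}\big(\ln h-\beta|z-z_\Omega|^2\big)d\omega\Big)
\frac{k^{2n-\gamma}\rho^{\,k+1-n}}{(k+1)!}.
\end{equation}
\end{theorem}

\begin{remark}
Nothing but boundedness is assumed away from $\partial\Omega$, so the support of $\cV$
may have holes and $V_1$ may change sign. The entries $V_2$ and $W$ act only through
the integers $\kappa$ and $r$. Thus the predominance of $V_1$ discovered in \cite{BM}
extends to the leading constant. Unlike \eqref{root}, formula \eqref{eqthm3} depends
on the level, on the size of $V_1$, and on the shape of $\Omega$ beyond its capacity.
Indeed, let
\begin{equation}\label{Psi}
\Psi(\zeta)=c_\Omega\zeta+z_\Omega+\sum_{j\ge1}\psi_j\zeta^{-j}
\end{equation}
map $\{|\zeta|>1\}$ conformally onto $\C\setminus\overline\Omega$. Then $\omega$ is the
image under $\Psi$ of the uniform measure on the circle, and
$\int|z-z_\Omega|^2d\omega=c_\Omega^2+\sum|\psi_j|^2$. For given capacity and constant
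$h$, the constant in \eqref{eqthm3} is therefore largest exactly for discs.
\end{remark}

\begin{remark}
The proofs use only three properties of $D_0$: the level $\mu_q$ is isolated, the
resolvent is locally compact, and the eigenspace is given by \eqref{Uq}. Hence, if
$-\cV$ satisfies the hypotheses, the results hold with the two sides of $\mu_q$
exchanged. They also hold for the Schr\"odinger operator $a^*a+b+V_1$ near the Landau
level $b(2n+1)$, with $U_n$ in place of $\cU_q$, $1$ in place of $\theta_q$, and $w_2=0$.
\end{remark}

\section{Proof of the main results}

For a compact self-adjoint operator $T$ and $\lambda>0$, we denote by
$n_\pm(\lambda;T)$ the number of eigenvalues of $\pm T$ greater than $\lambda$.

\subsection{Reduction to a compact operator}
Let $Q:=I-\cP_q$, and let $H_Q:=Q(D_\cV-\mu_q)Q$ act in $\Ran Q$. It is a relatively
compact perturbation of an invertible operator. Thus $\cZ:=\Ker H_Q$ has finite
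dimension, and the restriction $H_\cY$ of $H_Q$ to $\cY:=\Ran Q\ominus\cZ$ is
invertible. Let $G(\lambda):=(H_\cY-\lambda)^{-1}$, extended by zero on $\cY^\perp$.
If $\chi$ is bounded with compact support, then $\chi G(\lambda)$ is compact and norm
continuous near $\lambda=0$. We define a compact self-adjoint operator $F(\lambda)$ in
$\cF\oplus\cZ$ by the quadratic form
\begin{equation}\label{F}
F(\lambda)[f,\varphi]:=\langle\cV u,u\rangle+2\re\langle\cV u,\varphi\rangle
-\langle G(\lambda)\cV u,\cV u\rangle,\qquad u=\cU_qf .
\end{equation}

\begin{proposition}\label{schur}
There are integers $\kappa_\pm$ such that, for all small $\lambda>0$,
$$
\cN^q_\pm(\lambda)=n_\pm(\lambda;F(\pm\lambda))+\kappa_\pm .
$$
If $0<\delta<\alpha_+-\mu_q$ and $H_Q$ has no spectrum in $(0,\delta]$, then
$\kappa_+=\cN^q_+(\delta)-n_+(\delta;F(\delta))$ and
$\dim\Ker(F(\delta)-\delta)=\dim\Ker(D_\cV-\mu_q-\delta)$.
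\end{proposition}

This form of the Schur--Feshbach reduction is proved in Section \ref{app1}.

We shall often use the following fact. If $w$ is admissible, $K$ is shielded by $w$
and $\epsilon>0$, then for most $f$
\begin{equation}\label{most}
\|f^{(j-1)}\|_w\le\epsilon\|f^{(j)}\|_w\quad(1\le j\le n),\qquad
\sup_K|f^{(j)}|\le\epsilon\|f\|_w\quad(0\le j\le n).
\end{equation}
The first inequality is the definition applied to $f^{(j-1)}$. For the second,
Cauchy's estimates give $|f^{(j+1)}|\le C\|f\|_w$ near $K$, so it suffices to make
$f^{(j)}$ vanish on a fine enough finite net of $K$. By \eqref{Uj} and \eqref{most},
for most $f$ we also have
\begin{equation}\label{most2}
\|U_jf\|_w\asymp\|f^{(j)}\|_w\qquad(0\le j\le n).
\end{equation}

\subsection{Singular values of embeddings of the Fock space}\label{ssembed}
In this subsection $\|\cdot\|_*$ is any Hilbertian norm on the polynomials such that
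\begin{equation}\label{R}
\|zp\|_*\le R\|p\|_*
\end{equation}
for some $R$, and $\cH$ is the completion. Examples are $\|\cdot\|_v$ and
\eqref{star}. For a power series $g=\sum g_jz^j$ put $[g]:=\sum|g_j|R^j$. This norm is
submultiplicative. If $[g]<\infty$, multiplication by $g$ is defined on $\cH$ by its
series and has norm at most $[g]$. In particular each entire function defines an
element of $\cH$, and the resulting map $S:\cF\to\cH$ is Hilbert--Schmidt. Let
$s_0\ge s_1\ge\dots$ be the eigenvalues of $S^*S$.

Let $P_k$ be the monic polynomial of degree $k$ with least norm. It is orthogonal to
the polynomials of lower degree. Put $M^*_k:=\|P_k\|_*^2$, and let $\tau_k$ be the sum
of the zeros of $P_k$, with $\tau_0=0$. We write $I(f,y)$ for the mean of $|f|^2$ on
the circle $|z|^2=y$.

\begin{lemma}\label{op}
\begin{itemize}
\item[(i)] The zeros of $P_k$ lie in $\{|z|\le R\}$. Moreover $M^*_k\le R^2M^*_{k-1}$
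and $|\tau_k-\tau_{k-1}|\le R$.
\item[(ii)] Let $\|\cdot\|'$ be a Hilbertian norm with
$L^{-1}\|\cdot\|_*\le\|\cdot\|'\le L\|\cdot\|_*$, and let $P_k',M_k',\tau_k'$ be the
associated quantities. Then $|\tau'_k-\tau_k|\le L^2R$. If the difference of the two
squared norms is a compact form on $\cH$, then $M'_k\sim M^*_k$.
\item[(iii)] Let $\eta>0$. There is $C=C(R,\eta)$ such that, for $k\ge C$,
$y\ge\eta k$ and every entire function $f$ divisible by $P_k$,
$$
\|f\|_*^2\le e^{C(1+|\tau_k|)/k}\,M^*_k\,y^{-k}I(f,y).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $P_k=(z-z_1)p$, then $P_k\perp p$ gives $z_1\|p\|_*^2=\langle zp,p\rangle_*$,
so $|z_1|\le R$. Next, let $p$ be monic of degree $k$, and let $\tau$ be the sum of
its zeros. Then $p-P_k=(\tau_k-\tau)z^{k-1}+\dots$ is orthogonal to $P_k$, whence
\begin{equation}\label{pyth}
M^*_k+|\tau_k-\tau|^2M^*_{k-1}\le\|p\|_*^2 .
\end{equation}
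The choice $p=zP_{k-1}$ gives the other two claims.

(ii) We have $\|P'_k\|_*^2\le L^2M_k'\le L^4M^*_k\le L^4R^2M^*_{k-1}$, and we apply
\eqref{pyth} to $P_k'$. The orthonormal sequence $P_k/\|P_k\|_*$ tends weakly to zero,
so a compact form tends to zero along it. This gives $M_k'\le(1+o(1))M^*_k$, and the
roles of the two norms can be exchanged.

(iii) Let $z_1,\dots,z_k$ be the zeros of $P_k$. Write $f=P_kg$ and
$\Pi(z):=\prod_i(1-\bar z_iz/y)$. On $|z|^2=y$ we have $|P_k|^2=y^k|\Pi|^2$. The
Cauchy--Schwarz inequality therefore gives
$$
[g\Pi]^2\le(1-R^2/y)^{-1}I(g\Pi,y)=(1-R^2/y)^{-1}y^{-k}I(f,y).
$$
Since $1/\Pi=\exp\big(\sum_{l\ge1}\sum_i(\bar z_iz/y)^l/l\big)$, we also have
$$
[1/\Pi]\le\exp\Big(\frac{R|\tau_k|}y+k\sum_{l\ge2}(R^2/y)^l\Big).
$$
It remains to use $\|f\|_*^2\le[g\Pi]^2[1/\Pi]^2M^*_k$.
\end{proof}

For $\xi\in\C$ let $e_\xi(z):=e^{\beta\bar\xi z-\beta|\xi|^2/2}$, and let $M^*_k(\xi)$
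be the minimum of $\|e_\xi p\|_*^2$ over the monic polynomials of degree $k$. For
bounded $\xi$ we have $\|e_\xi p\|_*\asymp\|p\|_*$ uniformly.

\begin{proposition}\label{embed}
For any sequence $\xi_k=\tau_k/k+O(1/k)$,
$$
s_k=\frac{\beta^{k+1}}{\pi\,k!}\,M^*_k(\xi_k)\,\big(1+O(1/k)\big).
$$
In particular $s_k\asymp\beta^kM^*_k/k!$ and $s_{k+1}/s_k=O(1/k)$.
\end{proposition}

\begin{proof}
The dilation $z\mapsto\sqrt\beta z$ reduces the proof to $\beta=1$. Then
$\|f\|_\cF^2=\pi\int_0^\infty I(f,y)e^{-y}dy$.

\emph{Centring.} Fix a large $k$ and put $\xi=\xi_k$, which is bounded uniformly in
$k$. The map $f\mapsto e_\xi f(\cdot-\xi)$ is unitary in $\cF$. So $s_k$ does not change
if we replace the norm by $f\mapsto\|e_\xi f(\cdot-\xi)\|_*$. The new norm satisfies
\eqref{R} with $R+|\xi|$. Its minimum over the monic polynomials of degree $k$ is
$M^*_k(\xi)^{1/2}$. By Lemma \ref{op}(ii), the sum of the zeros of the minimizer is
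$\tau_k-k\xi+O(1)=O(1)$. It is therefore enough to prove that
$$
|\tau_k|\le T\quad\Longrightarrow\quad s_k=\frac{M^*_k}{\pi k!}\big(1+O(1/k)\big),
$$
with constants depending only on $R$ and $T$.

\emph{Upper bound.} The functions of $\cF$ divisible by $P_k$ form a subspace of
codimension $k$. Multiply the inequality of Lemma \ref{op}(iii) by $\pi y^ke^{-y}$ and
integrate over $y\ge k/2$. Since $\int_0^{k/2}y^ke^{-y}dy=O(e^{-ck}k!)$, on this
subspace
$$
\pi k!\,\|f\|_*^2\le(1+C/k)M^*_k\|f\|_\cF^2 .
$$
The min-max principle gives the upper bound.

\emph{Lower bound.} Let $\sigma$ be the sum of the squares of the zeros of $P_k$, so
that $|\sigma|\le kR^2$. Put
$$
\cE(z):=\exp\big(\bar\sigma z^2/(2k^2)\big).
$$
Then $[1/\cE]\le1+C/k$ and $|\cE|^2\le e^{R^2y/k}$, where $y=|z|^2$. We use the
$(k+1)$-dimensional trial space $\{p\cE:\deg p\le k\}\subset\cF$. Expanding $p$ in the
orthogonal basis $(P_j)$ gives
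$\|p\cE\|_\cF^2\le\|p\|_*^2\sum_{j\le k}\|P_j\cE\|_\cF^2/M^*_j$. As
$\|p\|_*\le[1/\cE]\,\|p\cE\|_*$, we obtain
\begin{equation}\label{HS}
\frac1{s_k}\le\Big(1+\frac Ck\Big)\sum_{j=0}^k\frac{\|P_j\cE\|_\cF^2}{M^*_j}.
\end{equation}

For $1\le j\le k$, the inequality between arithmetic and geometric means and
$2\sqrt y\le y+1$ give
\begin{equation}\label{amgm}
|P_j(z)|^2\le\Big(y+\frac{2\sqrt y\,|\tau_j|}j+R^2\Big)^j\le e^{|\tau_j|}(y+1+R^2)^j .
\end{equation}
Hence $\|P_j\cE\|_\cF^2\le Ce^{|\tau_j|}j!\,(1-R^2/k)^{-j-1}\le Ce^{|\tau_j|}j!$, and
this also holds for $j=0$. For $j=k-l$, Lemma \ref{op}(i) gives $|\tau_j|\le T+Rl$ and
$M^*_k\le R^{2l}M^*_j$. Using $(k-l)!\,(l-1)!\le(k-1)!$, we find
\begin{equation}\label{low}
\sum_{j<k}\frac{\|P_j\cE\|_\cF^2}{M^*_j}
\le\frac{C(k-1)!}{M^*_k}\sum_{l\ge1}\frac{(R^2e^R)^l}{(l-1)!}
\le\frac Ck\,\frac{k!}{M^*_k}.
\end{equation}

It remains to estimate $\|P_k\cE\|_\cF^2$. By \eqref{amgm}, the region $y<k/2$
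contributes $O(e^{-ck}k!)$. For $y\ge k/2$, the function $g:=\ln|P_k\cE/z^k|^2$ has
mean zero on every circle $|z|^2=y$. Because
$\re(\sigma/z^2)=\re(\bar\sigma z^2)/y^2$, it satisfies
$$
g(z)=-2\re\frac{\tau_k}z+\re(\bar\sigma z^2)\Big(\frac1{k^2}-\frac1{y^2}\Big)
+O(ky^{-3/2}).
$$
Thus $|g|\le L(y):=C(k^{-1/2}+|y/k-1|)$. From $e^g\le1+g+g^2e^{|g|}$ we get
$$
I(P_k\cE,y)\le y^k\big(1+L^2e^L\big)
\le y^k+C\Big(\frac1k+\Big(\frac yk-1\Big)^2\Big)y^ke^{Cy/k}.
$$
The measure $y^ke^{-(1-C/k)y}dy$ on $(0,\infty)$ has mass $O(k!)$. Once normalized, it
has mean $k+O(1)$ and variance $O(k)$. Therefore
$\|P_k\cE\|_\cF^2\le\pi k!\,(1+C/k)$. Together with \eqref{HS} and \eqref{low}, this
proves the lower bound.
\end{proof}

\subsection{Estimates for the extremal polynomials}

\begin{lemma}\label{lip}
\begin{itemize}
\item[(i)] For every weight $v$ we have
$M_k(v)\le C\capa(\operatorname{ess\,supp}v)^{2k}$.
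\item[(ii)] If $\Omega$ is a Lipschitz open set and $\gamma\ge0$, then
$w=\chi_\Omega d^\gamma$ is admissible. Moreover
$\max_{\overline\Omega}|p|\le Ck^{2+\gamma}\|p\|_w$ for every polynomial $p$ of degree
$k\ge1$, and $M_k(w)\ge ck^{-4-2\gamma}\capa(\overline\Omega)^{2k}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\cK=\operatorname{ess\,supp}v\subset\{|z|<R\}$, let $\omega$ be its
equilibrium measure, and put $U(z):=\int\ln|z-z'|\,d\omega(z')$. By Frostman's theorem,
$U=\ln\capa(\cK)$ almost everywhere on $\cK$. For $|z|>R$ we have $U=\ln|\Phi|$, where
$\Phi(z)=z\exp\int\ln(1-z'/z)\,d\omega(z')$. Let $\chi$ be smooth, equal to $0$ for
$|z|\le2R$ and to $1$ for $|z|\ge3R$. Put $g:=\chi z\Phi^{k-1}$ and $\phi:=2(k-1)U$.
Since $\phi$ is subharmonic, H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} provides
$u$ with $\bar\partial u=\bar\partial g$ and
$$
\int|u|^2e^{-\phi}(1+|z|^2)^{-2}dx\le\int|\bar\partial g|^2e^{-\phi}dx
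=\int|z\bar\partial\chi|^2dx .
$$
The function $u$ is holomorphic for $|z|>3R$, and $|u|^2|z|^{-2k-2}$ is integrable
there. Hence $u=O(|z|^{k-1})$, and $p=g-u$ is a monic polynomial of degree $k$. On
$\cK$ we have $p=-u$, so $\int_\cK|p|^2dx\le C\capa(\cK)^{2k}$.

(ii) In a boundary chart let $t\asymp d$ be the height above the graph. On a vertical
segment, for $0<t<\eta$,
$$
|f(t)|^2t^\gamma\le2|f(\eta)|^2\eta^\gamma+2\eta\int_0^\eta|f'(t')|^2\,t'^{\gamma}dt' .
$$
Integrating and summing over finitely many charts, we get
$\|f\|_w^2\le C\eta^2\|f'\|_w^2+C\sup_{K_\eta}|f|^2$, with $K_\eta\subset\Omega$
compact. The set $K_\eta$ is shielded by the mean value property. The second inequality
of \eqref{most}, whose proof does not use admissibility, absorbs the last term for most
$f$. As $\eta$ is arbitrarily small, $w$ is admissible.

Each point of $\overline\Omega$ is the vertex of an open sector of fixed size contained
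in $\Omega$. Markov's inequality on segments gives $\max|p'|\le Ck^2\max|p|$ on
$\overline\Omega$. Hence the sector at a maximum point of $|p|$ contains a disc of
radius $ck^{-2}$ on which $|p|\ge\frac12\max|p|$ and $d\ge ck^{-2}$. This proves the
bound on $\max|p|$. The last claim follows, because
$\max_{\overline\Omega}|p|\ge\capa(\overline\Omega)^k$ for monic $p$.
\end{proof}

The next result is proved in Sections \ref{app2} and \ref{app3}.

\begin{proposition}\label{szego}
Let $\Omega$, $\gamma$, $h$ be as in Theorem \ref{thm3}. Let
$v\asymp\chi_\Omega d^\gamma$ be a weight equal to $hd^\gamma$ in $\Omega$ near
$\partial\Omega$. Then
$$
M_k(v)\sim\frac{\pi\,\Gamma(\gamma+1)}{2^\gamma k^{\gamma+1}}\;c_\Omega^{2k+2+\gamma}
\exp\int_{\partial\Omega}\ln h\,d\omega .
$$
\end{proposition}

\subsection{Proof of Theorem \ref{thm1}}
We first note that powers of $k$ do not matter here. Let $x_k>0$ satisfy
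$x_{k+1}\le Cx_k/k$. For every $N$ there is $l$ such that $(k+l)^Nx_{k+l}\le x_k$ for
large $k$. Hence multiplying $x_k$ by $k^{\pm N}$, or by a constant, changes
$\#\{k:x_k>\lambda\}$ by $O(1)$. This applies to $x_k=\nu_k(v)$, by Lemma \ref{op}(i).
It also applies to $x_k=(e\rho/k)^k$, whose counting function is $\Theta+O(1)$ by
\eqref{Theta}. So the inequalities in (a) and (b) follow from Lemma \ref{lip} and
Stirling's formula. Then \eqref{bounded} follows from \eqref{eqthm1} with
$\tilde w=\chi_\Omega$. It remains to prove \eqref{eqthm1}.

Write $u=\cU_qf=(u_1,u_2)$, and let $\chi$ be the characteristic function of a disc
containing the support of $\cV$. The operator $\chi G(\lambda)\chi$ is compact and norm
continuous. So, for any $\epsilon'>0$, the last term of \eqref{F} is bounded by
$\epsilon'\|\cV u\|^2$ for small $|\lambda|$ and most $f$. Here and below, the subspace
does not depend on $\lambda$. Thus for any $\epsilon>0$, small $|\lambda|$ and most $f$,
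\begin{equation}\label{eps}
\big|F(\lambda)[f,0]-\langle\cV u,u\rangle\big|
\le\epsilon\sum_{i=1,2}\int(|V_i|+|W|)|u_i|^2dx .
\end{equation}

\emph{Lower bound.} We argue as in \cite[Lemma 3.7]{BM}. We use (A), the monotonicity of
$x\mapsto x-\epsilon|x|$, and $2|u_1u_2|\le\epsilon|u_1|^2+\epsilon^{-1}|u_2|^2$. For a
fixed small $\epsilon$, \eqref{eps} yields
$$
F(\lambda)[f,0]\ge\tfrac12\|u_1\|_{w_1}^2+\tfrac12\|u_2\|_w^2
-C\|u_2\|_{w_1}^2-C\int_K|u|^2dx .
$$
Let $q\ne0$. By \eqref{most} and \eqref{most2} for $w_1$, the first term absorbs the
third for most $f$. The same relations for $w$ give $\|u_2\|_w\ge c\|f\|_w$. If $q=0$,
then $u_2=0$ and $\|u_1\|_{w_1}\ge c\|f\|_w$. In both cases \eqref{most} allows us to
absorb the integral over $K$, so that
$$
F(\lambda)[f,0]\ge c\|f\|_w^2\qquad\text{for small $|\lambda|$ and most $f$.}
$$
Hence $n_-(\lambda;F(-\lambda))=O(1)$. By Proposition \ref{embed}, the form
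$\|f\|_w^2$ on $\cF$ has eigenvalues $s_k\asymp\nu_k(w)$. So the min-max principle also
gives $n_+(\lambda;F(\lambda))\ge\gn(\lambda;w)+O(1)$.

\emph{Upper bound.} By \eqref{eps} and \eqref{most} for $\tilde w$, we have
$F(\lambda)[f,0]\le C\|f^{(n)}\|_{\tilde w}^2$ for most $f$. Impose $k$ more linear
conditions, so that $f^{(n)}$ is divisible by the polynomial which realizes
$M_k(\tilde w)$. The bound $|f(z)|^2\le Ce^{\beta|z|^2}\|f\|_\cF^2$ and Cauchy's
estimates on discs of radius $k^{-1/2}$ give
$I(f^{(n)},k/\beta)\le Ck^ne^k\|f\|_\cF^2$. We apply Lemma \ref{op}(iii) to the norm
$\|\cdot\|_{\tilde w}$, with $y=k/\beta$ and $|\tau_k|\le Rk$. This gives
$$
F(\lambda)[f,0]\le CM_k(\tilde w)(e\beta/k)^kk^n\|f\|_\cF^2
\le C_1k^{n+1}\nu_k(\tilde w)\|f\|_\cF^2 .
$$
Thus $n_+(\lambda;F(\lambda))\le k+O(1)$ whenever $k$ is large and
$C_1k^{n+1}\nu_k(\tilde w)\le\lambda$. It follows that
$n_+(\lambda;F(\lambda))\le\gn(\lambda;\tilde w)+O(1)$. Proposition \ref{schur} now
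gives \eqref{eqthm1}. \qed

\subsection{Proof of Theorem \ref{thm2}}
From now on $\|\cdot\|_*$ is the norm \eqref{star}, and $S$, $s_k$ are the
corresponding objects of Section \ref{ssembed}. By \eqref{most}, the maps
\begin{equation}\label{compact}
f\mapsto f^{(j)}\in L^2(w\,dx)\quad(j<n),\qquad f\mapsto f^{(j)}\in L^2(K)\quad(j\le n)
\end{equation}
are compact on $\cH$.

\emph{Step 1: $s_k\sim\Lambda_k$.} The norm defining $M_{k,n}(w)$ is equivalent to
$\|\cdot\|_*$. By Lemma \ref{op}(ii), we may therefore use the sequence $\xi_k$ of the
theorem in Proposition \ref{embed}. We have
$$
\|e_\xi p\|_*^2=\frac{\theta_q}{\beta^nn!}\sum_{j=0}^n
\int|(\partial+\beta\bar\xi)^jp|^2\,w\,e^{-\beta|z-\xi|^2}dx .
$$
Replacing $\partial+\beta\bar\xi$ by $\partial$ gives an equivalent norm, and by
\eqref{compact} it changes the form by a compact one. For fixed $\xi$, Lemma
\ref{op}(ii) thus gives
$$
M^*_k(\xi)\sim\frac{\theta_q}{\beta^nn!}\,M_{k,n}\big(we^{-\beta|z-\xi|^2}\big).
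$$
The logarithms of both sides are Lipschitz in $\xi$ on bounded sets, uniformly in $k$.
So the equivalence is uniform on bounded sets, and we may take $\xi=\xi_k$.

\emph{Step 2: factorization of $F(\lambda)$.} By (B), the form \eqref{F} extends to a
bounded form on $\cH\oplus\cZ$. Let $B(\lambda)$ be its operator. It is norm continuous
in $\lambda$, and
$$
F(\lambda)=\tilde S^*B(\lambda)\tilde S,\qquad \tilde S:=S\oplus I_\cZ .
$$
Expand $\langle\cV u,u\rangle-\|f\|_*^2$ by means of \eqref{Uj} and \eqref{Uq}. The
terms in $w|f^{(n)}|^2$ cancel. Every other term is a bounded form in which at least one
factor is one of the maps \eqref{compact}. Hence
\begin{equation}\label{cform}
\langle\cV u,u\rangle-\|f\|_*^2\ \text{ is a compact form on }\cH .
\end{equation}
The other terms of \eqref{F} are compact, because $\dim\cZ<\infty$ and $G(\lambda)$ is
locally compact. So $B(\lambda)-I$ is compact.

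Given $(f,\varphi)$, put $\psi:=\varphi-G(0)\cV u$. Testing against $\cZ$ and against
the dense subspace $\cF$ of $\cH$, we see that $(f,\varphi)\in\Ker B(0)$ if and only if
$$
\cV u\perp\cZ\qquad\text{and}\qquad\cP_q\cV(u+\psi)=0 .
$$
The first condition says that $H_Q\psi+Q\cV u=0$, and every solution of this equation
has the form $\varphi-G(0)\cV u$ with a unique $\varphi\in\cZ$. The two conditions are
thus the components of \eqref{res} in $\Ran Q$ and $\Ran\cP_q$. Hence
$r=\dim\Ker B(0)<\infty$.

\emph{Step 3: counting.} The following argument is in the spirit of the theorems on weak
perturbations in \cite[Chapter V, \S11]{GK}. Let $\iota$ be the number of negative
eigenvalues of $B(0)$. Take $\epsilon>0$ such that $3\epsilon$ is smaller than the
distance from $0$ to the non-zero spectrum of $B(0)$. The operator $S$ is injective with
dense range, so the eigenvectors of $SS^*$ associated with the $s_k$ form a basis of
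$\cH$. Let $\Pi$ be the projection onto the sum of $\cZ$ and the span of the first $N$
of them. For large $N$, the operator $B':=\Pi B(0)\Pi+I-\Pi$ satisfies
$\|B'-B(0)\|<\epsilon$. For small $\lambda$ we then have
$$
B'-2\epsilon\le B(\lambda)\le B'+2\epsilon .
$$
The operators $B'-2\epsilon$ and $B'+2\epsilon$ are invertible. They have $\iota+r$ and
$\iota$ negative eigenvalues respectively.

Now $\tilde S^*(B'\pm2\epsilon)\tilde S$ is the orthogonal sum of two operators. One is
diagonal, with entries $(1\pm2\epsilon)s_k$, $k\ge N$. The other is an invertible matrix
of size $N+\dim\cZ$, which by Sylvester's law of inertia has as many negative
eigenvalues as $B'\pm2\epsilon$. Put
\begin{equation}\label{kappa}
\kappa:=\kappa_++\dim\cZ-\iota ,
\end{equation}
which does not depend on $\epsilon$. Proposition \ref{schur} gives, for small $\lambda$,
$$
\#\{k:(1-2\epsilon)s_k>\lambda\}+\kappa-r\le\cN^q_+(\lambda)
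\le\#\{k:(1+2\epsilon)s_k>\lambda\}+\kappa .
$$
Therefore $(1-2\epsilon)s_{k+r}\le\lambda_{k+\kappa}-\mu_q\le(1+2\epsilon)s_k$ for large
$k$. With Step 1 this proves \eqref{eqthm2}. If $r=0$, simplicity follows from
$s_{k+1}/s_k\to0$. \qed

\subsection{Proof of Proposition \ref{defect}}
We need the following uniqueness property:
\begin{equation}\label{uniq}
f\in\cH,\quad U_nf=0\text{ on }\Omega\setminus K\quad\Longrightarrow\quad f=0 .
\end{equation}
Applying $\bar\partial^n$ to $(\partial-\beta\bar z)^nf$ shows that $f=0$ on
$\Omega\setminus K$. By \eqref{compact}, the elements of $\cH$ which vanish on
$\Omega\setminus K$ form a finite dimensional space. This space is invariant under
multiplication by $z$, which has no eigenvector in $\cH$. So it is trivial.

(i) Put $\delta_\pm:=|\mu_{q\pm1}-\mu_q|$. Since $0\le\cV\le\|\cV\|<\delta_-$, the
operator $H_Q$ has no spectrum in $(\|\cV\|-\delta_-,\delta_+)$, and $\cZ=\{0\}$. Let
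$G_0$ be the inverse of $D_0-\mu_q$ on $\Ran Q$, extended by zero, and let
$X:=\cV^{1/2}G_0\cV^{1/2}$. Then $I+X\ge1-\|\cV\|/\delta_->0$. The identity
$G(0)=G_0-G_0\cV G(0)$ gives
$$
I-\cV^{1/2}G(0)\cV^{1/2}=(I+X)^{-1}\ge c .
$$
Hence the form of $B(0)$ is at least
$c\langle\cV u,u\rangle\ge c\int_{\Omega\setminus K}w|u_1|^2dx$. By \eqref{uniq},
$r=\iota=0$.

Now let $\|\cV\|<\delta<\alpha_+-\mu_q$. For $0\le t\le1$, the operator $D_{t\cV}$ has
no spectrum in $[\mu_q+\delta,\mu_{q+1})$. In particular $\cN^q_+(\delta)=0$. By
Proposition \ref{schur}, $\delta$ is never an eigenvalue of the operator $F_t(\delta)$
associated with $t\cV$. This operator is norm continuous in $t$ and vanishes at $t=0$.
So $n_+(\delta;F_1(\delta))=0$, whence $\kappa_+=0$, and $\kappa=0$ by \eqref{kappa}.

(ii) Note that $\cA\ge0$. For $t\ge0$, the potential $\cV_t:=\cV+t\cA$ satisfies (B) with
the weight $w+t\cA_{11}\chi_{\C\setminus K}\asymp w$. So the space $\cH$ does not depend
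on $t$. Suppose that $t_j\to t$, $t_j\ne t$, and that $(f_j,\psi_j)$ solves \eqref{res}
for $\cV_{t_j}$, with $\|f_j\|_*^2+\|\psi_j\|^2=1$. Put $u_j:=\cU_qf_j$ and
$\phi_j:=u_j+\psi_j$. Projecting \eqref{res} on $\Ran\cP_q$ and using the density of
$\cF$, we get
\begin{equation}\label{orth}
\langle\cV_{t_j}\phi_j,\cU_qg\rangle=0\qquad\text{for all }g\in\cH .
\end{equation}
By \eqref{res}, $\psi_j$ is bounded in $\Dom D_0$. Along a subsequence, $f_j\to f$ weakly
in $\cH$, and $\psi_j\to\psi$ weakly in $\Dom D_0$ and strongly in $L^2_{\rm loc}$. The
pair $(f,\psi)$ solves \eqref{res} for $\cV_t$.

This pair is not zero. Otherwise \eqref{orth} with $g=f_j$, together with \eqref{cform},
would give
$$
\|f_j\|_*^2+o(1)=\langle\cV u_j,u_j\rangle\le\langle\cV_{t_j}u_j,u_j\rangle
=-\langle\cV_{t_j}\psi_j,u_j\rangle\to0 .
$$
Then also $\psi_j=-G_0\cV_{t_j}\phi_j\to0$, contrary to the normalization.

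Put $\phi:=\cU_qf+\psi$. By \eqref{orth}, \eqref{res} and their analogues for $(f,\psi)$,
$$
\langle\cV_{t_j}\phi_j,\phi\rangle=-\langle(D_0-\mu_q)\psi_j,\psi\rangle
=-\langle\psi_j,(D_0-\mu_q)\psi\rangle=\langle\phi_j,\cV_t\phi\rangle .
$$
Hence $\langle\cA\phi_j,\phi\rangle=0$, and in the limit $\cA\phi=0$. Since
$\pm\cV\le C\cA$, this implies $\cV_t\phi=0$, and then $\psi=0$ by \eqref{res}. Thus
$\cA\,\cU_qf=0$. As $\cA_{11}\ge cw$ outside $K$, \eqref{uniq} gives $f=0$, a
contradiction. \qed

\subsection{Proof of Theorem \ref{thm3}}
Take $K=\{z\in\Omega:d\ge d_0\}$ with $d_0$ small. Let $w=V_1$ outside $K$ and $w=1$ on
$K$. Then $w\asymp\chi_\Omega d^\gamma$, so (B) holds by Lemma \ref{lip}(ii) and the mean
value property.

Let $v\asymp w$ and fix $z_1\in\Omega$. The form
$\|f^{(n)}\|_v^2+\sum_{j<n}|f^{(j)}(z_1)|^2$ differs from
$\sum_{j\le n}\|f^{(j)}\|_v^2$ by a compact form on $\cH$. Since $\Omega$ is connected,
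it vanishes only at $f=0$. It therefore defines an equivalent norm. Its minimum over the
monic polynomials of degree $k$ equals $(k!/(k-n)!)^2M_{k-n}(v)$. By Lemma \ref{op}(ii),
\begin{equation}\label{sob}
M_{k,n}(v)\sim k^{2n}M_{k-n}(v).
\end{equation}

Next we show that $\xi_k\to z_\Omega$. Let $P_k$ realize $M_{k,n}(w)$. By \eqref{sob} and
Lemma \ref{lip}, $\max_{\overline\Omega}|P_k|\le k^Cc_\Omega^k$ for large $k$. The
Bernstein--Walsh inequality then gives, outside $\overline\Omega$,
$$
g_k(z):=\frac1k\ln|P_k(z)|-\int\ln|z-z'|\,d\omega(z')\le\frac{C\ln k}k .
$$
By Lemma \ref{op}(i), $g_k$ is harmonic outside a fixed disc, including at infinity,
where $g_k=-\re((\xi_k-z_\Omega)/z)+O(|z|^{-2})$. Harnack's inequality shows that
$g_k\to0$ uniformly on a large circle. Hence $\xi_k\to z_\Omega$.

We may thus replace $\xi_k$ by $z_\Omega$ in $\Lambda_k$, at the cost of a factor
$1+o(1)$. Formula \eqref{eqthm3} follows from \eqref{sob} and Proposition \ref{szego}
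with $v=we^{-\beta|z-z_\Omega|^2}$. \qed

\section{Appendix: Proofs of Propositions \ref{schur} and \ref{szego}}

\subsection{Proof of Proposition \ref{schur}}\label{app1}
Identify $\Ran\cP_q$ with $\cF$. In the decomposition $(\cF\oplus\cZ)\oplus\cY$,
$$
D_\cV-\mu_q=\begin{pmatrix}T&L^*\\ L&H_\cY\end{pmatrix}.
$$
Here $T$ is given by the first two terms of \eqref{F}, and $L(f,\varphi)$ is the
projection of $\cV\,\cU_qf$ on $\cY$. Both operators are compact, and
$F(x)=T-L^*G(x)L$. Let $\delta$ be as in the statement. For $x\in(0,\delta]$, eliminating
the component in $\cY$ from the eigenvalue equation gives
$$
\dim\Ker(D_\cV-\mu_q-x)=\dim\Ker(F(x)-x).
$$
Let $\varepsilon_0(x)\ge\varepsilon_1(x)\ge\dots$ be the positive eigenvalues of $F(x)$,
completed by zeros. They are continuous in $x$, and non-increasing because
$F'(x)=-L^*G(x)^2L\le0$. So the equation $\varepsilon_j(x)=x$ has at most one root. It
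has a root in $(\lambda,\delta]$ exactly when $\varepsilon_j(\lambda)>\lambda$ and
$\varepsilon_j(\delta)\le\delta$. Therefore
$$
\cN^q_+(\lambda)-\cN^q_+(\delta)=n_+(\lambda;F(\lambda))-n_+(\delta;F(\delta)).
$$
The same argument for $\mu_q-D_\cV$ treats $\cN^q_-$. \qed

\subsection{Proof of Proposition \ref{szego} under (C1)}\label{app2}
Formulas of this type go back to Carleman for analytic boundaries and to Suetin for
smooth ones (see \cite{Su}, and \cite{Hu} for recent work under finite regularity).
Piecewise analytic boundaries with $v=1$ are treated in \cite{St,BS}. We use the Grunsky
matrix as in \cite{BS}, and reach Lipschitz boundaries by rescaling at almost every
boundary point.

For a function $\phi\asymp1$ on the unit circle, let $\langle\phi\rangle$ be its mean and
$\cG(\phi):=\exp\langle\ln\phi\rangle$. Szeg\H{o}'s theorem \cite[Chapter XII]{Sz} states
that
\begin{equation}\label{sz}
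\inf_y\,\langle|y|^2\phi\rangle=\cG(\phi),
\end{equation}
where $y$ runs over the polynomials in $\zeta$ with constant term $1$. The same holds for
polynomials in $1/\zeta$.

Since $\partial\Omega$ is rectifiable, the map \eqref{Psi} extends to an absolutely
continuous homeomorphism of the circle onto $\partial\Omega$, whose derivative is
non-zero almost everywhere \cite[Theorem 6.8]{Po2}. The Faber polynomials are given in
$\Omega$ by
\begin{equation}\label{faber}
F_l(z)=\frac1{2\pi i}\int_{|\zeta|=1}\frac{\zeta^l\,d\Psi(\zeta)}{\Psi(\zeta)-z}.
\end{equation}
The polynomial $f_k:=F'_{k+1}/\sqrt{\pi(k+1)}$ has degree $k$ and leading coefficient
$\ell_k:=\sqrt{(k+1)/\pi}\;c_\Omega^{-k-1}$. By \cite[Lemma 2.1]{BS}, for finite
sequences $x,x'$,
\begin{equation}\label{gram}
\Big\langle\sum x_jf_j,\sum x'_jf_j\Big\rangle_{L^2(\Omega)}
=\langle x,x'\rangle_{\ell^2}-\langle\mathsf Cx,\mathsf Cx'\rangle_{\ell^2},
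\end{equation}
where $\mathsf C$ is the Grunsky matrix. As $\partial\Omega$ is a quasicircle,
$\|\mathsf C\|<1$ \cite[Theorems 9.12 and 9.13]{Po1}.

\emph{Step 1: behaviour of $f_k$ near the boundary.} For $|\zeta_0|=1$ put
$\Upsilon(\theta):=\Psi(\zeta_0e^{i\theta})$. For almost every $\zeta_0$, the point $0$
is a Lebesgue point of $\Upsilon'$ and $\Upsilon'(0)=iA\ne0$. Then $A/|A|$ is the outer
normal at $\Psi(\zeta_0)$, and $d\omega=|dz|/(2\pi|A|)$. Fix such a $\zeta_0$, an integer
$j$, and $\xi$ with $\re\xi>0$. Suppose that $z_k:=\Psi(\zeta_0)-A\xi/k$ lies in $\Omega$
for large $k$. We claim that
\begin{equation}\label{blow}
f_{k+j}(z_k)=\sqrt{k/\pi}\;\zeta_0^{k+j+1}\big(A^{-1}e^{-\xi}+o(1)\big).
\end{equation}
With $l=k+j+1$, formula \eqref{faber} gives
$$
\frac{F_l'(z_k)}{k\zeta_0^l}=\frac1{2\pi ik}\int_{-\pi}^\pi
\frac{e^{il\theta}\,\Upsilon'(\theta)}{(\Upsilon(\theta)-z_k)^2}\,d\theta .
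$$
We have $\Upsilon(\theta)-z_k=A(i\theta+\xi/k)+o(\theta)$ as $\theta\to0$. Since $\Psi$
is injective on the circle, it follows that
$|\Upsilon(\theta)-z_k|\ge c(|\theta|+1/k)$ on $[-\pi,\pi]$ for large $k$. Replacing
$\Upsilon'$ by $iA$ thus causes an error of at most
$$
C\int_{-\pi}^{\pi}\frac{k\,|\Upsilon'(\theta)-iA|}{(1+k|\theta|)^2}\,d\theta ,
$$
which tends to zero at a Lebesgue point. After the substitution $\theta=t/k$, dominated
convergence gives the limit
$(2\pi A)^{-1}\int_\R e^{it}(\xi+it)^{-2}dt=A^{-1}e^{-\xi}$. This proves \eqref{blow}.

\emph{Step 2: limits of weighted norms.} Let $y=\sum y_j\zeta^j$ be a Laurent polynomial.
For large $k$ put $g_k:=\sum_jy_jf_{k+j}$, and let $y^{(k)}$ be the sequence of its
coefficients in the basis $(f_j)$. Let $v_1\ge0$ be bounded in $\Omega$, with
non-tangential limits almost everywhere. We claim that
\begin{equation}\label{lim}
\|\mathsf Cy^{(k)}\|\to0,\qquad
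\int_\Omega|g_k|^2v_1\,dx\to\big\langle|y|^2\,v_1\circ\Psi\big\rangle .
\end{equation}

Take a closed arc $J$ of $\partial\Omega$ inside a boundary chart, and let $\mathbf e$ be
the vertical unit vector pointing into $\Omega$. The points $z+t\mathbf e/k$, with
$z\in J$ and $0<t<kt_0$, parametrize a strip in $\Omega$. The area element is
$k^{-1}\cos\vartheta\,|dz|\,dt$, where $\vartheta$ is the angle between $\mathbf e$ and
the inner normal, and $\cos\vartheta\ge c$. These points correspond to
$\xi=-t\mathbf e/A$, for which $\re\xi=t\cos\vartheta/|A|$. By \eqref{blow} and Fatou's
lemma, the lower limit of the integral of $|g_k|^2v_1$ over the strip is at least
$$
\int_J\int_0^\infty\frac{|y\circ\Psi^{-1}|^2v_1}{\pi|A|^2}\,
e^{-2t\cos\vartheta/|A|}\cos\vartheta\,dt\,|dz|
=\int_J|y\circ\Psi^{-1}|^2v_1\,d\omega .
$$
Finitely many disjoint such arcs carry all but an arbitrarily small part of $\omega$, and
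their strips are disjoint for small $t_0$. Hence
\begin{equation}\label{fatou}
\liminf\int_\Omega|g_k|^2v_1\,dx\ge\big\langle|y|^2\,v_1\circ\Psi\big\rangle .
\end{equation}
By \eqref{gram}, $\int_\Omega|g_k|^2dx=\langle|y|^2\rangle-\|\mathsf Cy^{(k)}\|^2$. So
\eqref{fatou} with $v_1=1$ gives the first claim of \eqref{lim}. The second follows by
applying \eqref{fatou} to both $v_1$ and $\sup v_1-v_1$.

\emph{Step 3: conclusion.} Put $\phi:=h\circ\Psi$. If $y$ is a polynomial in $1/\zeta$
with constant term $1$, then $g_k/\ell_k$ is monic of degree $k$. So \eqref{lim} and
\eqref{sz} give $\limsup\ell_k^2M_k(v)\le\cG(\phi)$.

Conversely, let $p_k=\sum_{j\le k}x_jf_j$, with $x_k=1$, be $\ell_k$ times the polynomial
which realizes $M_k(v)$. By the previous bound and $v\asymp1$, it is bounded in
$L^2(\Omega)$. Since $\|\mathsf C\|<1$, the norms $\|x\|_{\ell^2}$ are bounded too. Now
let $y$ be a polynomial in $\zeta$ with constant term $1$. By \eqref{gram} and
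\eqref{lim},
$$
\langle p_k,g_k\rangle_{L^2(\Omega)}=1-\langle\mathsf Cx,\mathsf Cy^{(k)}\rangle\to1 .
$$
The Cauchy--Schwarz inequality and \eqref{lim} with $v_1=1/v$ give
$1\le\langle|y|^2/\phi\rangle\liminf\ell_k^2M_k(v)$. By \eqref{sz} applied to $1/\phi$,
we get $\liminf\ell_k^2M_k(v)\ge\cG(\phi)$. Since $\cG(\phi)=\exp\int\ln h\,d\omega$, the
proof is complete. \qed

\subsection{Proof of Proposition \ref{szego} under (C2)}\label{app3}
Here we approximate $\partial\Omega$ by analytic curves, on which Carleman's classical
argument applies. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po2},
$\Psi$ is $C^{1,s}$ on $\{|\zeta|\ge1\}$ with non-vanishing derivative, hence
bi-Lipschitz there. Put $N:=\lfloor k^{2/(2+s)}\rfloor$ and $\eta:=(\ln k)^2/k$, so that
$N\eta\to0$. Let $\Psi_k$ be the series \eqref{Psi} truncated at $j=N$.

The $N$-th Fourier sum of a $C^{l,s}$ function approximates it uniformly within
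$O(N^{-l-s}\ln N)$. Hence $\Psi_k-\Psi=o(1/k)$ and $\Psi_k'-\Psi'=o(1)$ on
$\{|\zeta|\ge1\}$. Bernstein's inequality gives $|\Psi_k''|\le CN$ for
$|\zeta|\ge1-1/N$. Therefore, uniformly,
\begin{equation}\label{der}
\Psi_k'(\varrho e^{i\theta})=\Psi'(e^{i\theta})+o(1),\qquad|\varrho-1|\le2\eta .
\end{equation}
By the maximum principle, $\Psi_k((1-2\eta)\zeta)-\Psi(\zeta)$ has derivative $o(1)$ on
$\{|\zeta|\ge1\}$. So $\Psi_k$ is bi-Lipschitz on $\{|\zeta|\ge1-2\eta\}$, uniformly for
large $k$. Moreover $\Psi_k(\zeta)\notin\overline\Omega$ for $|\zeta|\ge1+1/k$.

Let $\zeta=(1-t/k)e^{i\theta}$ with $-1\le t\le(\ln k)^2$. By \eqref{der},
$$
\Psi_k(\zeta)=\Psi(e^{i\theta})-\frac tk\,e^{i\theta}\Psi'(e^{i\theta})
+o\Big(\frac{1+|t|}k\Big).
$$
Put $\phi:=(h\circ\Psi)|\Psi'|^{2+\gamma}$ on the circle. Since $\partial\Omega$ is $C^1$,
\begin{equation}\label{vlim}
k^\gamma v(\Psi_k(\zeta))\,|\Psi_k'(\zeta)|^2\to\max(t,0)^\gamma\,\phi(e^{i\theta})
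\end{equation}
uniformly for bounded $t$, and the left side is at most $C(1+|t|)^\gamma$. Note that
$\cG(\phi)=c_\Omega^{2+\gamma}\exp\int\ln h\,d\omega$. So we have to prove that
\begin{equation}\label{goal}
k^{1+\gamma}c_\Omega^{-2k}M_k(v)\to2\pi\,\cG(\phi)\int_0^\infty t^\gamma e^{-2t}dt .
\end{equation}

\emph{Lower bound.} If $p$ is monic of degree $k$, then $p(\Psi_k(\zeta))/\zeta^k$ is a
polynomial in $1/\zeta$ with constant term $c_\Omega^k$. By \eqref{sz},
$\langle|p(\Psi_k(\varrho\,\cdot))|^2\phi\rangle\ge(c_\Omega\varrho)^{2k}\cG(\phi)$ for
every $\varrho>0$. Take $\varrho=1-t/k$, integrate over $\epsilon\le t\le1/\epsilon$, and
use \eqref{vlim}. Letting $k\to\infty$ and then $\epsilon\to0$ gives the lower bound in
\eqref{goal}.

\emph{Upper bound.} Let $y$ be a polynomial in $1/\zeta$ with constant term $1$. Define
$g$ by $g(\Psi_k(\zeta))=c_\Omega^k\zeta^ky(\zeta)$ for $|\zeta|\ge1-2\eta$. Let $p$ be
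its polynomial part at infinity, which is monic of degree $k$. Put
$\Sigma_j:=\Psi_k(\{|\zeta|=1-j\eta\})$ for $j=1,2$. Outside $\Sigma_2$, the difference
$p-g$ is the Cauchy integral of $g$ over $\Sigma_2$. Hence
$|p-g|\le Ckc_\Omega^ke^{-(\ln k)^2}$ on and outside $\Sigma_1$. The same bound holds for
$|g|$ on $\Sigma_1$, and so for $|p|$ inside $\Sigma_1$. Consequently
$$
c_\Omega^{-2k}\|p\|_v^2=\int_{1-\eta<|\zeta|<1+1/k}
|\zeta|^{2k}|y|^2\,v(\Psi_k)\,|\Psi_k'|^2\,dx+o(k^{-1-\gamma}).
$$
By \eqref{vlim} and dominated convergence, $k^{1+\gamma}$ times this quantity tends to
$2\pi\langle|y|^2\phi\rangle\int_0^\infty t^\gamma e^{-2t}dt$. Taking the infimum over
$y$ and using \eqref{sz}, we obtain \eqref{goal}. \qed

\end{document}
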